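\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Symplectic Bundles in Characteristic Two]{On the Global $F$-regularity of Moduli of Symplectic Bundles in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic two the moduli spaces of parabolic symplectic bundles are globally $F$-regular, for every smooth projective curve, every rank and all parabolic data. This is the symplectic form of the Mehta--Ramadas conjecture in that characteristic. We deduce it from the strong $F$-regularity of a complete intersection defined by one Pfaffian over the curve.
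\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth, connected, projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>0$. A normal variety $M$ over $k$ is \emph{Frobenius split} if $\cO_M\to F_*\cO_M$ splits. It is \emph{globally $F$-regular} if, for every effective divisor $\Delta$, the map $\cO_M\to F^e_*\cO_M(\Delta)$ splits for some $e>0$ (\cite{Sm}, \cite{SS}).

Mehta and Ramadas \cite{MR} proved that the moduli spaces of rank $2$ parabolic bundles on a \emph{generic} curve are Frobenius split when $p\geq5$. They conjectured that, with fixed determinant, this holds on \emph{every} curve. Sun and Zhou \cite[Introduction]{SZ1} extended the conjecture to global $F$-regularity in all ranks and proved its characteristic zero analogue. In \cite{SZ2} they obtained Frobenius splitting in rank $r$ on a generic pointed curve for $p>3r$. Wang and Wen \cite{WW} proposed the same property for other structure groups, and proved the characteristic zero analogue for symplectic and orthogonal bundles.

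The splittings in \cite{MR} and \cite{SZ2} come from degenerations to nodal curves, so they give no information on a prescribed smooth curve. The characteristic zero results give none at a prescribed prime. We treat the symplectic groups, on every curve, at the prime $2$, which is the bad prime for $Sp_{2n}$ when $n\geq 2$.

Fix a line bundle $L$ on $C$, a finite set $D\subset C$ and an integer $n\geq1$. A \emph{quasi-parabolic symplectic bundle} is a vector bundle $E$ of rank $2n$ with a nondegenerate alternating form $\omega:\wedge^2E\to L$ and a flag of isotropic subspaces of a fixed type in $E_y$ for each $y\in D$. These objects form a smooth algebraic stack $\mathcal X$. Our main result is the following.

\begin{theorem}\label{main}
Let $p=2$. Let $\cU\subset\mathcal X$ be an open substack of finite type, and let $\pi:\cU\to M$ be a morphism to a normal variety with $\pi_*\cO_{\cU}=\cO_M$. Then $M$ is globally $F$-regular.
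\end{theorem}

The hypothesis holds whenever $M$ is the GIT quotient of a semistable locus, whatever the weights. For instance, it holds for the moduli space of semistable $Sp_{2n}$-bundles constructed in \cite{GLSS}. The case $n=1$ is the Mehta--Ramadas statement in characteristic two. By the general theorems on globally $F$-regular varieties (\cite[Section 4]{Sm}, \cite[Theorem 1.1]{SS}) we obtain:

\begin{corollary}
The variety $M$ of Theorem \ref{main} is Frobenius split and Cohen--Macaulay, and its local rings are strongly $F$-regular. If $M$ is projective, then it is log Fano, and $H^i(M,N)=0$ for all $i>0$ and all nef line bundles $N$.
\end{corollary}

The pairings of $2n+2$ vectors in a symplectic space of dimension $2n$ satisfy a single relation, the vanishing of a Pfaffian \cite{DP}. (The same presentation is familiar in supersymmetric gauge theory \cite{IP}.) Applying this to sections of $E$, we reduce Theorem \ref{main} to a statement in commutative algebra.

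\begin{theorem}\label{pfintro}
Let $p=2$, let $m\geq2$ be a power of $2$, let $D\neq\emptyset$, and let $A$ be a line bundle of sufficiently large degree. Consider the alternating $m\times m$ matrices $T$ with entries in $H^0(C,A^2)$ such that $T_{ij}$ vanishes on $D$ for $i+j<m$. The subscheme $\Pf(T)=0$ of this vector space is a strongly $F$-regular complete intersection.
\end{theorem}

The proof halves $m$ repeatedly. A separating function $z$ on $C$ gives an involution of the variables which preserves the Pfaffian. In Fedder's criterion the terms not fixed by this involution cancel in pairs, and the fixed terms form a Pfaffian of half the size. Its entries are constrained at the zeros of $dz$, and we remove the constraints by a local computation. The cancellation needs $p=2$, and we prove nothing here in odd characteristic.

Section \ref{prel} collects the commutative algebra, and Section \ref{pf} proves Theorem \ref{pfintro}. In Section \ref{rank} we pass to all even $m$, and in Section \ref{moduli} we prove Theorem \ref{main}. The function $z$ is constructed in the Appendix.

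\section{Preliminaries}\label{prel}

In this section we put the criteria of Fedder \cite{Fe} and Glassbrenner \cite{Gl} in a form suited to induction.

\subsection{Notation}
\begin{itemize}
\item From now on $p=2$, and $q,q'\geq2$ are powers of $2$. For an ideal $J$, the ideal $J^{[q]}$ is generated by the $q$-th powers of its elements.
\item Finite subsets of $C$ are regarded as reduced divisors. Tensor products of line bundles are written as products.
\item An additive map $\psi$ is \emph{$q^{-1}$-linear} if $\psi(a^qb)=a\psi(b)$. An $F$-finite domain is \emph{strongly $F$-regular} if every $c\neq0$ is sent to $1$ by some $q^{-1}$-linear endomorphism. This property passes to localizations and direct summands \cite{HH}.
\item For an alternating matrix $T$ of even size $m$, let $T^*$ be the alternating matrix whose $(i,j)$ entry is the Pfaffian of $T$ with the indices $i,j$ deleted. Then $T^*T=\Pf(T)\cdot 1$. Over a field, if $\Pf(T)=0$ and $T^*\neq0$, then $T$ has rank $m-2$ and $\ker T^*=\operatorname{im}T$.
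\end{itemize}

\subsection{The centre of a system of equations}
Let $S=k[V]$ be a polynomial ring whose variables have positive weights, and let $\fm$ be the ideal of the origin. A \emph{system} is a list $f_1,\dots,f_s\in\fm$ of homogeneous polynomials. Put $I=(f_1,\dots,f_s)$, $f=f_1\cdots f_s$ and
\[
\fp=\{c\in S\mid cf^{q-1}\in\fm^{[q]}\text{ for all }q\}\supset I.
\]
We call the zero set of $\fp$ the \emph{centre} of the system, and its points \emph{central}. Thus $v\in V$ is central if and only if, whenever $c(v)\neq0$, some $cf^{q-1}$ contains a monomial with all exponents less than $q$. An invertible linear change of the $f_i$ multiplies $f^{q-1}$ by a nonzero scalar modulo $I^{[q]}$, so it does not change the centre.

The ideal $\fp$ is the splitting prime of Aberbach and Enescu \cite{AE}. The next lemma is known (\cite{AE}, \cite{Gl}, \cite{Sc}), and we indicate a proof for convenience.

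\begin{lemma}\label{centre}
Assume that the centre $Y$ is nonempty.
\begin{enumerate}
\item The ideal $\fp$ is a homogeneous prime, and $f^{q-1}\fp\subset\fp^{[q]}$ for all $q$. If $c\notin\fp$, then $cf^{q-1}\notin\fm^{[q]}$ for all large $q$.
\item If $df_1,\dots,df_s$ are independent at some central point, then $\fp=I$, and $S/I$ is a strongly $F$-regular complete intersection.
\item Let $c\in\fm$ be homogeneous and let $v$ be central for $f_1,\dots,f_s,c$. Then $c\notin\fp$, and $v$ lies on every irreducible component of $Y\cap\{c=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since Frobenius is flat, $(J:a)^{[q]}=(J^{[q]}:a^q)$. Hence $a\notin\fm^{[q]}$ and $b\notin\fm^{[q']}$ imply $a^{q'}b\notin\fm^{[qq']}$. Applied to $cf^{q-1}$ and $c'f^{q'-1}$, this shows that $\fp$ is prime. We have $f\notin\fm^{[2]}$, since otherwise $\fp=S$. Taking $c'=1$ and $q'=2$ gives the last assertion.

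Let $c\in\fp$ and write $cf^{q-1}=\sum a_i^qb_i$, where the $b_i$ form a basis of $S$ over $S^q$. Then $\sum(a_if^{q'-1})^qb_i=cf^{qq'-1}\in\fm^{[qq']}$. So $a_if^{q'-1}\in\fm^{[q']}$ for all $q'$, that is, $a_i\in\fp$.

For the other two parts we use the following observation. If a homogeneous ideal $J$ satisfies $f^{q-1}J\subset J^{[q]}$ for all $q$, then each associated prime $\fq=(J:a)$ lies in $\fp$. Indeed, $f^{q-1}\fq\subset(J^{[q]}:a^q)=\fq^{[q]}\subset\fm^{[q]}$.

(2) At the given point $v$, the $f_i$ are part of a regular system of parameters. If $a\notin IS_v$, then $af^{q-1}\notin\fm_v^{[q]}$ for large $q$, so $a\notin\fp$ by (1). Thus $\fp S_v=IS_v$. All associated primes of $I$ lie in $\fp$, so $I=\fp$, and this ideal has height $s$. Now every $c\notin I$ satisfies $c\,(I^{[q]}:I)\not\subset\fm^{[q]}$ for some $q$. This is Glassbrenner's criterion for strong $F$-regularity \cite{Gl}.

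(3) We have $fc\notin\fm^{[2]}$, so $c\notin\fp$. Apply the observation to the enlarged system and $J=\fp+(c)$.
\end{proof}

\subsection{Constructing central points}
Part (2) below is the usual mechanism of square-free leading terms (compare \cite{LMP}, \cite{Kn}).

\begin{lemma}\label{ops}
\begin{enumerate}
\item A central point for the restriction of a system to a graded subspace of $V$ is central for the system.
\item Suppose $f_1=x_1\cdots x_a$ is a product of distinct variables. A central point for the restrictions of $f_2,\dots,f_s$ to $V'=\{x_1=\dots=x_a=0\}$ is central for $f_1,\dots,f_s$.
\item If $v$ is central, then every point of $\{v\}\times V''$ is central for the same equations regarded on $V\times V''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. For (2), the coefficient of $(x_1\cdots x_a)^{q-1}$ in $cf^{q-1}$ is the restriction of $c(f_2\cdots f_s)^{q-1}$ to $V'$. For (3), expand $c$ in the new variables, choose a coefficient not vanishing at $v$, and take $q$ large.
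\end{proof}

Now let $S=k[x_a,x_a',w_b]$, and let $\iota$ be the graded involution which exchanges $x_a$ and $x_a'$ and fixes $w_b$. For an invariant polynomial $G$, define $G^\flat\in k[t_a,w_b]$ by deleting the monomials not fixed by $\iota$ and writing $t_a$ for $x_ax_a'$. The deleted monomials come in pairs, so
\begin{equation}\label{flat}
G(x,x,w)=G^\flat(x^2,w),
\end{equation}
where $x^2=(x_a^2)$. This identity determines $G^\flat$ and shows that $G\mapsto G^\flat$ is a ring homomorphism. It is the Brauer homomorphism of modular representation theory (see \cite{Br}).

\begin{lemma}\label{brauer}
Suppose that the $f_i$ are invariant. If $(x^2,w)$ is central for $f_1^\flat,\dots,f_s^\flat$, then $(x,x,w)$ is central for $f_1,\dots,f_s$.
\end{lemma}

\begin{proof}
Let $c(x,x,w)\neq0$. Then $(c\,\iota(c))^\flat$ does not vanish at $(x^2,w)$. So for some $q$ the polynomial $(c\,\iota(c)f^{q-1})^\flat$ contains a monomial with exponents less than $q$. The same is then true of $c\,\iota(c)f^{q-1}$, and hence $cf^{q-1}\notin\fm^{[q]}$.
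\end{proof}

\section{The Pfaffian system on a curve}\label{pf}

In this section we prove Theorem \ref{pfintro}, in a slightly more general form which is needed for the induction.

Let $m$ be even and $D\neq\emptyset$. Given line bundles $A_0,A_1$, put $A_i=A_0$ for even $i$ and $A_i=A_1$ for odd $i$. Let $\epsilon^m_{ij}=1$ if $i+j<m$, and $\epsilon^m_{ij}=0$ otherwise. Set
\[
\Lambda=\bigoplus_{1\leq i<j\leq m}A_iA_j(-\epsilon^m_{ij}D),\qquad \cL=A_1A_2\cdots A_m.
\]
The components of $\Pf:H^0(\Lambda)\to H^0(\cL)$ form a system, which we denote by $\mathsf P(m,D,A)$. For $x\in C$, after trivializing the fibres of the $A_i$, put
\[
c_x(T)=T^*_{m/2,\,m}(x).
\]
In a perfect matching of $\{1,\dots,m-1\}\setminus\{m/2\}$, the average of $i+j$ over the pairs is $m$. Therefore
\begin{equation}\label{cy}
c_y(T)=\prod_{i<m/2}T_{i,m-i}(y)\qquad\text{for }y\in D.
\end{equation}
For a line bundle $B$, we call $T$ \emph{$B$-general} if $T^*\lambda\neq0$ for every nonzero $\lambda\in\bigoplus_{i=1}^m H^0(A_iA_0^{-1}B)$. This is an open condition on $T$.

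\begin{theorem}\label{pfthm}
Let $m\geq2$ be a power of $2$ and let $\delta\geq1$. There is an integer $a(g,m,\delta)$ with the following property. Suppose $1\leq|D|\leq\delta$, $|\deg A_0-\deg A_1|\leq\delta$ and $\deg A_0\geq a(g,m,\delta)$, and let $Z$ be the zero scheme of $\mathsf P(m,D,A)$. Then:
\begin{enumerate}
\item $Z$ is an integral, strongly $F$-regular complete intersection, and all its points are central;
\item for every $B$ of degree at most $\delta$, a general $T\in Z$ is $B$-general and satisfies $c_y(T)\neq0$ for all $y\in D$.
\end{enumerate}
\end{theorem}

For $m=2$ the map $\Pf$ is the identity and $T^*_{12}=1$, so the theorem holds. For the rest of the section let $m=2h=4r$, and assume the theorem for $h$. Whenever we take $\deg A_0$ large, the bound depends only on $g,m,\delta$.

\subsection{Halving the Pfaffian}
By Lemma \ref{z} there is a function $z$ of degree $2g+3+|D|$ with simple zeros and poles, vanishing on $D$, such that all zeros of $dz$ are double. Let $\Pi$ be the set of poles of $z$ and $\Sigma$ the set of zeros of $dz$.

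Restrict the system to the subspace of $H^0(\Lambda)$ consisting of the matrices
\begin{gather*}
T_{ij}=z\alpha_{ij},\quad T_{i+h,j+h}=\alpha'_{ij},\quad T_{i,j+h}=\beta_{ij},\quad T_{j,i+h}=\beta'_{ij}\qquad(1\leq i<j\leq h),\\
T_{i,i+h}=d_i\qquad(1\leq i\leq h),
\end{gather*}
where
\[
\alpha_{ij},\alpha'_{ij}\in H^0(A_iA_j(-\Pi)),\quad
\beta_{ij},\beta'_{ij}\in H^0(A_iA_j(-\epsilon^h_{ij}D)),\quad
d_i\in H^0(A_i^2(-\epsilon^h_{ii}D)).
\]
A perfect matching of $\{1,\dots,m\}$ has as many pairs inside $\{1,\dots,h\}$ as inside $\{h+1,\dots,m\}$. So the permutation $i\leftrightarrow i+h$ preserves the power of $z$ in each term of the Pfaffian. Hence $\Pf(T)$ is invariant under the involution $\iota$ given by $\alpha\leftrightarrow\alpha'$, $\beta\leftrightarrow\beta'$.

At a fixed point of $\iota$ only the invariant matchings contribute. Put $t_{ij}=\beta_{ij}^2+z\alpha_{ij}^2$, and let $\langle d\rangle$ be the alternating matrix with entries $d_id_j$ for $i\neq j$. We get
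\begin{equation}\label{half}
\Pf(T)=\sum_{\mu}\ \prod_{\{i,j\}\in\mu}t_{ij}\prod_{i\text{ unmatched}}d_i=\Pf(t+\langle d\rangle),
\end{equation}
where $\mu$ runs over the partial matchings of $\{1,\dots,h\}$. The second equality holds because a set of even size has an odd number of perfect matchings.

For each $x\in\Sigma$ choose a local parameter $u$ and local generators of $A_0,A_1$. Trivialize the $A_i^2$ by the squares of these generators, and write
\[
t_{ij}=\sum_{b\geq0} t_{ij}^{(b)}u^b,\qquad d_i=\sum_{b\geq0} d_i^{(b)}u^b.
\]
By Lemma \ref{W}, the section $t_{ij}$ runs through
\[
W_{ij}=\{t\in H^0(A_i^2A_j^2(-\epsilon^h_{ij}D))\mid t^{(1)}=0\text{ at every }x\in\Sigma\},
\]
and the squares of the coordinates of $\alpha_{ij},\beta_{ij}$ are linear coordinates on $W_{ij}$. By \eqref{flat}, the operation $\flat$ therefore turns our system into the \emph{halved system}
\[
(t,d)\longmapsto\Pf(t+\langle d\rangle)\in H^0(\cL),\qquad t_{ij}\in W_{ij}.
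\]
Here $t$ has weight $2$ and $d$ has weight $1$.

\subsection{The equations at the zeros of $dz$}
Put $e_i=2$ for odd $i$ and $e_i=1$ for even $i$. Set
\[
\bar A_i=A_i^2(-e_i\Sigma),\qquad\bar D=D\cup\Sigma.
\]
Let $\bar\Lambda$ and $\bar\cL=\cL(-3r\Sigma)$ be the bundles attached to $\mathsf P(h,\bar D,\bar A)$.

\begin{proposition}\label{cusp}
Let $\deg A_0$ be large. Let $\bar T$ be central for $\mathsf P(h,\bar D,\bar A)$, and let $d_i\in H^0(A_i^2(-\epsilon^h_{ii}D-3\Sigma))$ be arbitrary. Then $(\bar T+\langle d\rangle,d)$ is central for the halved system.
\end{proposition}

\begin{proof}
Everything below is done at all points of $\Sigma$ simultaneously. Let $E_\ell$ be the coefficient of $u^\ell$ in \eqref{half}. As the degrees are large, we may take as equations the $E_\ell$ with $0\leq\ell<3r$, together with lifts of a basis of $H^0(\bar\cL)^\vee$. For the same reason, the coefficients $t_{ij}^{(b)}$ $(b\neq1)$ and $d_i^{(b)}$ with $b\leq5$ are independent linear forms. We will remove $E_0,\dots,E_{3r-1}$ one at a time by Lemma \ref{ops}(2).

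The formula $\rho_i=\lceil i/2\rceil+r(2-e_i)$ defines a permutation of $\{1,\dots,h\}$. Attach the following numbers to the coefficients:
\begin{gather*}
\tau(t_{ij}^{(b)})=rb+\rho_i+\rho_j-h-1,\qquad
\tau(d_i^{(b)})=hb+2\rho_i-h-1,\\
\tilde\tau(t_{ij}^{(b)})=r(b-e_i-e_j+2)+\tfrac12(i+j-1).
\end{gather*}
Direct substitution, using $\sum\rho_i=h(h+1)/2$ and $\sum e_i=3r$, gives three facts.
\begin{itemize}
\item[(a)] On the $t_{ij}^{(b)}$ we have $|\tau-\tilde\tau|\leq\frac12$.
\item[(b)] In each monomial of $E_\ell$, the average of $\tau$ is $\ell$, when each $t$-factor is counted twice and each $d$-factor once.
\item[(c)] In each monomial of $E_\ell$ without $d$-factors, the average of $\tilde\tau$ is $\ell$.
\end{itemize}

For $0\leq\ell\leq3r-1$, let $V_\ell$ be the subspace on which all coefficients vanish except the following ones:
\begin{itemize}
\item[(i)] the $t_{ij}^{(b)}$ with $\tilde\tau\geq3r-1$;
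\item[(ii)] the $d_i^{(b)}$ with $b\geq3$;
\item[(iii)] those $d_i^{(b)}$, and those $t_{ij}^{(b)}$ with $b$ even, for which $\ell\leq\tau\leq3r-2$.
\end{itemize}
Every coefficient with $b\geq6$ is of type (i) or (ii). Since $\tau$ is an integer, (a) shows that $\tau\geq3r-1$ in type (i). In type (ii) we have $\tau\geq4r+1$.

Let $\ell\leq3r-2$. All coefficients surviving on $V_\ell$ have $\tau\geq\ell$. By (b), only those of type (iii) with $\tau=\ell$ occur in $E_\ell|_{V_\ell}$. There is exactly one such $t_{ij}^{(b)}$ for each pair with $\rho_i+\rho_j\equiv\ell+1\pmod h$, exactly one such $d_i^{(b)}$ for each $i$ with $2\rho_i\equiv\ell+1\pmod h$, and there are no others. The required $b$ is nonnegative because $\ell+h+1-\rho_i-\rho_j>-h$. These pairs and singletons partition $\{1,\dots,h\}$. So $E_\ell|_{V_\ell}$ is the product of these coefficients, and their common zero set in $V_\ell$ is $V_{\ell+1}$.

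Now let $\ell=3r-1$. By (b), no $d$-factor occurs in $E_\ell|_{V_\ell}$. By (c), only coefficients with $\tilde\tau=3r-1$ occur. These are the $t_{ij}^{(3)}$ with $i+j=h-1$, and $t^{(2)}_{h-1,h}$. Again $E_\ell|_{V_\ell}$ is their product. Let $V_{3r}$ be their common zero set in $V_{3r-1}$.

The inequality $\tilde\tau(t_{ij}^{(b)})\geq3r-\frac12$ is equivalent to $b\geq e_i+e_j+\epsilon^h_{ij}$. Therefore
\[
V_{3r}=H^0(\bar\Lambda)\times\bigoplus_iH^0(A_i^2(-\epsilon^h_{ii}D-3\Sigma)).
\]
On this space $\langle d\rangle\in H^0(\bar\Lambda)$, so $\bar T=t+\langle d\rangle$ is a graded change of coordinates. It turns the remaining equations into $\mathsf P(h,\bar D,\bar A)$, in which $d$ does not occur. The proposition follows from the three parts of Lemma \ref{ops}.
\end{proof}

\subsection{A central point of corank two}

\begin{proposition}\label{point}
Suppose that $|D|$, $|\deg A_0-\deg A_1|$ and $\deg B$ are at most $\delta$, and that $\deg A_0$ is large. Then $\mathsf P(m,D,A)$ has a central point $T$ which is $B$-general and satisfies $c_y(T)\neq0$ for all $y\in D$.
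\end{proposition}

\begin{proof}
Put $\bar B=B^2(\Pi+\Sigma)$. By the induction hypothesis, with a larger $\delta$, there is a central point $\bar T$ of $\mathsf P(h,\bar D,\bar A)$ which is $\bar B$-general and has $c_y(\bar T)\neq0$ for $y\in D$. Choose a general $d$ as in Proposition \ref{cusp}. Let $T$ be the fixed point of $\iota$ corresponding to $(t,d)=(\bar T+\langle d\rangle,d)$. It is central by Proposition \ref{cusp} and Lemma \ref{brauer}.

Let $y\in D$. Since $z(y)=0$, and $d_i(y)=0$ for $i<r$, formula \eqref{cy} gives
\[
c_y(T)=d_r(y)\prod_{i<r}\beta_{i,h-i}(y)^2=d_r(y)\,c_y(\bar T)\neq0.
\]
In particular $T$ has rank $m-2$ over $k(C)$.

The dimension of $U=\bigoplus_{i\leq h}H^0(\bar A_i\bar A_0^{-1}\bar B)$ is bounded in terms of $g,m,\delta$. For $0\neq\bar\lambda\in U$, some entry of $\bar T^*\bar\lambda$ is nonzero. So the linear map $d\mapsto d^{\mathsf t}\bar T^*\bar\lambda$ is injective on one of the summands of the space of $d$'s, and its kernel has codimension greater than $\dim U$. As $d$ is general,
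\begin{equation}\label{nonzero}
d^{\mathsf t}\bar T^*\bar\lambda\neq0\qquad\text{for all }0\neq\bar\lambda\in U.
\end{equation}

Suppose that $T^*\lambda=0$ with $\lambda\in\bigoplus_{i\leq m}H^0(A_iA_0^{-1}B)$. Trivialize all line bundles at the generic point of $C$. Then $\lambda$ lies in the image of $T$:
\[
\lambda=\begin{pmatrix}\lambda'\\ \lambda''\end{pmatrix}
=\begin{pmatrix}z\alpha&\beta\\ \beta&\alpha\end{pmatrix}\begin{pmatrix}v\\ w\end{pmatrix}.
\]
Here $\alpha$ is alternating, and $\beta$ is symmetric with diagonal $d$. Equivalently,
\[
\lambda'+\sqrt z\,\lambda''=(\beta+\sqrt z\,\alpha)(w+\sqrt z\,v).
\]
Squaring all entries, we see that the vector $\bar\lambda=(\lambda_i^2+z\lambda_{i+h}^2)_{i\leq h}\in U$ lies in the image of $\bar T+dd^{\mathsf t}$. But $d^{\mathsf t}\bar T^*(\bar T+dd^{\mathsf t})=0$, because $\Pf(\bar T)=0$ and $\bar T^*$ is alternating. So $\bar\lambda=0$ by \eqref{nonzero}. Since $z$ is not a square, $\lambda=0$.
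\end{proof}

\subsection{Smoothness at a general central point}
We can now complete the induction.

\begin{proof}[Proof of Theorem \ref{pfthm}]
Take $\deg A_0$ large enough for Proposition \ref{point} with $2\delta+2g$ in place of $\delta$. The centre $Y$ of $\mathsf P(m,D,A)$ is then nonempty, hence irreducible. Let $T$ be a general point of $Y$. It satisfies $c_y(T)\neq0$ for $y\in D$, and it is $B$-general for finitely many prescribed $B$ of degree at most $2\delta+2g$. By Lemma \ref{centre}(2), both assertions follow once we show that the differential of $\Pf$ at $T$ is surjective.

\emph{Claim: $T^*(x)\neq0$ for every $x\in C$.} This is known on $D$. Fix $x\notin D$, and add the equation $c'=T^*_{m-1,m}(x)$ to the system. On the subspace where $T_{ij}(x)=0$ for $i+j<m-1$, the averaging argument for \eqref{cy} gives
\[
c'=\prod_{i<h}T_{i,m-1-i}(x).
\]
Setting these factors to zero leaves the system $\mathsf P(m,D\cup\{x\},A)$. By Proposition \ref{point} and Lemma \ref{ops}, the enlarged system has a central point with $c_x\neq0$. By Lemma \ref{centre}(3), $c'$ is nonzero on $Y$, and $c_x$ is nonzero on every component of $Y\cap\{c'=0\}$. Thus the locus $T^*(x)=0$ has codimension at least $2$ in $Y$. Letting $x$ vary in the curve proves the claim.

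Put $Q=\bigoplus_{i=1}^mA_i$. By the claim, $T:Q^\vee\to Q$ has constant rank $m-2$. Its image $E$ is a subbundle, and $T$ identifies $E$ with $E^\vee$. The differential of $\Pf$ at $T$ is obtained by taking global sections of
\[
\theta:\Lambda\to\cL,\qquad X\mapsto\sum_{i<j}T^*_{ij}X_{ij}.
\]
The map $\theta$ is surjective away from $D$ by the claim. It is surjective at $y\in D$ because $c_y(T)\neq0$ and $\epsilon^m_{h,m}=0$. So it suffices to show that $H^1(\ker\theta)=0$.

Generically, $\theta$ is a multiple of the projection $\wedge^2Q\to\wedge^2(Q/E)$. Hence the wedge product $E\otimes Q(-D)\to\ker\theta$ has torsion cokernel. If $H^1(\ker\theta)\neq0$, then $H^1(E\otimes A_j(-D))\neq0$ for $j=0$ or $1$. Serre duality gives a nonzero section $\lambda$ of $E\otimes A_j^{-1}K_C(D)$, and $T^*\lambda=0$. This is impossible, since $T$ is $B$-general for $B=A_0A_j^{-1}K_C(D)$.
\end{proof}

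\section{Passage to arbitrary even rank}\label{rank}

In this section we lower the size of the Pfaffian by making one of its rows generic. This replaces $k$ by a larger field, and the sum of line bundles by a vector bundle.

Let $K$ be a finitely generated extension of $k$, and fix $D\neq\emptyset$. A \emph{flagged bundle} is a vector bundle $P$ of even rank $m$ on $C_K$, with a complete flag $P_1\subset\dots\subset P_m=P_y$ at each $y\in D$. Let $\Lambda(P)\subset\wedge^2P^\vee$ be the sheaf of alternating forms $T$ with
\[
T_y(P_i,P_j)=0\qquad\text{for }y\in D\text{ and }i+j<m.
\]
Let $Z(P)\subset H^0(\Lambda(P))$ be the subscheme $\Pf(T)=0$. Harder--Narasimhan slopes are computed over $\overline K$.

\begin{proposition}\label{even}
For every even $m\geq4$ and every integer $a$, there are a field $K$ and a flagged bundle $P$ of rank $m$ such that $Z(P)$ is integral and strongly $F$-regular, and
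\[
a\leq\mu_{\min}(P^\vee)\leq\mu_{\max}(P^\vee)\leq\mu_{\min}(P^\vee)+1.
\]
\end{proposition}

\begin{proof}
If $m$ is a power of $2$, take $P=(A^{-1})^{\oplus m}$ with the standard flags and apply Theorem \ref{pfthm}. It remains to pass from $m\geq6$ to $m-2$. Let $P$ be as in the statement, with $Q=P^\vee$ of very large slope $\mu$.

\emph{The first row.} Choose a line bundle $A$ of degree $\lfloor\mu\rfloor-2g-1$. Then $Q\otimes A^{-1}$ is globally generated, and $m-1$ general sections give an exact sequence of vector bundles
\[
0\to Q'=A^{\oplus(m-1)}\to Q\to N\to0,\qquad0\leq\deg N-\deg A\leq m(2g+2).
\]
We may assume that the subbundle $N^{-1}\subset P$ is complementary to $P_{m-1}$ at each $y\in D$. The conditions defining $\Lambda(P)$ involve only $P_{m-1}$. So contraction with $N^{-1}$ gives an exact sequence
\[
0\to\Lambda_0\to\Lambda(P)\to Q'\otimes N\to0,\qquad(\wedge^2Q')(-D)\subset\Lambda_0\subset\wedge^2Q'.
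\]
Since $H^1(\Lambda_0)=0$, the map $H^0(\Lambda(P))\to H^0(Q'\otimes N)$ is surjective. Let $K'$ be the function field of its target and $b$ the generic point. Let $\mathbb A$ be the fibre over $b$, an affine space over $K'$.

\emph{The new bundle.} The section $b$ vanishes nowhere on $C_{K'}$. So
\[
\bar Q=\operatorname{coker}(b:N^{-1}\to Q')
\]
is a vector bundle of rank $m-2$ and slope $\deg A+\deg(AN)/(m-2)$.

Its Harder--Narasimhan slopes differ by at most $1$. By semicontinuity it suffices to check this for one value of $b$ over $\overline K$. Write $AN$ as a product of $m-2$ line bundles whose degrees differ by at most $1$. Their direct sum is generated by $m-1$ general sections, and the kernel is $(AN)^{-1}$. This gives the required value of $b$.

Put $\bar P=\bar Q^\vee=\ker(b:P/N^{-1}\to N)$. At $y\in D$ we identify the fibre of $P/N^{-1}$ with $P_{m-1}$. The generic $b$ is nonzero on $P_1$, so $\bar P_i=P_{i+1}\cap\ker b$ is a complete flag in $\bar P_y$.

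\emph{The new Pfaffian.} For $T\in\mathbb A$, the bundle $\bar P$ is $(N^{-1})^\perp/N^{-1}$. Hence $T$ induces a form $\bar T\in H^0(\Lambda(\bar P))$. Expanding along the first row in an adapted local basis gives $\Pf(T)=\Pf(\bar T)$, under the isomorphism $\det Q\simeq\det\bar Q$.

The map $T\mapsto\bar T$ is affine linear, and its linear part comes from the restriction $\Lambda_0\to\Lambda(\bar P)$. This map of sheaves is surjective: near $y\in D$, extend a form by zero on a complement of $\bar P$ with fibre $P_1$. Its kernel contains $\bar Q\otimes N^{-1}(-D)$ with torsion quotient. For large $\mu$ we have
\[
\mu_{\min}(\bar Q\otimes N^{-1}(-D))\geq\frac{\deg(AN)}{m-2}-1-m(2g+2)-|D|>2g-2.
\]
So the kernel has no $H^1$, and $\mathbb A\to H^0(\Lambda(\bar P))$ is surjective.

It follows that the generic fibre of $Z(P)\to H^0(Q'\otimes N)$ is the product of $Z(\bar P)$ and an affine space. Its coordinate ring is a nonzero localization of that of $Z(P)$, and the coordinate ring of $Z(\bar P)$ is a direct summand of it. Thus $Z(\bar P)$ is integral and strongly $F$-regular.
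\end{proof}

\section{Global $F$-regularity of the moduli spaces}\label{moduli}

In this section we show that $Z(P)$ agrees in codimension one, locally, with a vector bundle over the moduli stack. We then descend the splittings.

Until the proof of Theorem \ref{main} we assume that $L=\cO_C$, that $D\neq\emptyset$, and that the flags are complete. We write them as $F_1\subset\dots\subset F_{2n}=E_y$, with $F_i^\perp=F_{2n-i}$. Let $\cU\subset\mathcal X$ be a nonempty open substack of finite type.

\subsection{Bundles with sections}
Take $K$ and $P$ as in Proposition \ref{even}, with $m=2n+2$. Let $\mathcal H_E\subset\mathcal Hom(P,E)$ be the sheaf of maps $\sigma$ which satisfy, at each $y\in D$,
\begin{equation}\label{par}
\sigma(P_i)\subset F_i\quad(1\leq i\leq n),\qquad\sigma(P_{i+1})\subset F_i\quad(n\leq i\leq2n).
\end{equation}
The family $\cU$ is bounded. So if $a$ is large, then $\operatorname{Hom}(P^\vee,E^\vee\otimes K_C(D+x))=0$ for all geometric points $E$ of $\cU_K$ and $x$ of $C_K$. By Serre duality, $H^1(\mathcal H_E(-x))=0$. Hence $\mathcal H_E$ is globally generated, and the spaces $H^0(\mathcal H_E)$ form a vector bundle $\cT\to\cU_K$.

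By \eqref{par}, the form $\sigma^*\omega$ lies in $H^0(\Lambda(P))$. Its Pfaffian is zero, so we obtain a morphism
\[
\kappa:\cT\to Z(P),\qquad(E,\sigma)\mapsto\sigma^*\omega.
\]
At a point $y\in D$ consider the two open conditions
\begin{itemize}
\item[(I)] $\sigma(P_i)=F_i$ for $1\leq i\leq n$;
\item[(II)] $\sigma(P_{i+1})=F_i$ for $n\leq i\leq2n-1$.
\end{itemize}
For $\gamma:D\to\{\mathrm I,\mathrm{II}\}$, let $\cT^\gamma\subset\cT$ be the open substack where $\sigma$ is surjective and $\gamma(y)$ holds at each $y\in D$.

\begin{lemma}\label{codim}
Each $\cT^\gamma$ is dense in $\cT$, and the complement of $\bigcup_\gamma\cT^\gamma$ has codimension at least $2$.
\end{lemma}

\begin{proof}
We argue in each fibre $H^0(\mathcal H_E)$. For $x\notin D$, the value $\sigma_x$ is an arbitrary $2n\times(2n+2)$ matrix. It fails to be surjective in codimension $3$, so the union of these loci over $x$ has codimension at least $2$.

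At $y\in D$ choose bases adapted to the flags. Column $n+1$ of $\sigma_y$ is an arbitrary vector of $F_n$, and column $2n+2$ is arbitrary. The other columns form an arbitrary upper triangular matrix. If none of its diagonal entries vanishes, then $\sigma_y$ is surjective and both (I) and (II) hold. This gives the density.

Outside codimension $2$, the only other case is that exactly one diagonal entry vanishes, say the $j$-th. A general last column then makes $\sigma_y$ surjective. If $j>n$, then (I) holds. If $j\leq n$, then $\sigma(P_n)$ is a hyperplane of $F_n$, and (II) holds for a general column $n+1$.
\end{proof}

\begin{lemma}\label{open}
The restriction of $\kappa$ to each $\cT^\gamma$ is an open immersion.
\end{lemma}

\begin{proof}
We construct the inverse. Consider the open subset of the reduced scheme $Z(P)$ where $T$ has rank $2n$ at every point of the curve. Over it we have a family of symplectic bundles $E=P/\ker T$, with a surjection $\sigma:P\to E$. Shrink this open subset by a rank condition at each $y\in D$, as follows.

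If $\gamma(y)=\mathrm I$, require that $\sigma$ be injective on $P_n$. The spaces $F_i=\sigma(P_i)$, $i\leq n$, are then isotropic of dimension $i$.

If $\gamma(y)=\mathrm{II}$, require that $\dim\sigma(P_{i+1})\geq i$ for $n\leq i\leq2n-1$. The space $\sigma(P_{n+1})$ is isotropic, because $T_y(P_n,P_{n+1})=0$ and $T$ is alternating. So it is Lagrangian, and $F_i=\sigma(P_{i+1})$ has dimension exactly $i$ in this range.

In both cases complete the flag by $F_{2n-i}=F_i^\perp$. The remaining inclusions in \eqref{par} follow from $T_y(P_i,P_{2n+1-i})=0$. This defines a morphism from an open subset of $Z(P)$ to $\cT^\gamma$, and it is inverse to $\kappa$.
\end{proof}

In particular $\cT$ and $\cU$ are irreducible, and $\cT$ has the same function field as $Z(P)$. The local ring of each prime divisor of $\cT$ is the local ring of a prime divisor of $Z(P)$.

\subsection{Descent of the splittings}

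\begin{proposition}\label{stack}
For every effective divisor $\Delta$ on $\cU$, there are a power $q$ and a $q^{-1}$-linear map $\varphi:\cO_{\cU}(\Delta)\to\cO_{\cU}$ of sheaves in the Zariski topology of $\cU$ such that $\varphi(1)=1$.
\end{proposition}

\begin{proof}
Let $R$ be the coordinate ring of $Z(P)$. The pullback $\Delta_{\cT}$ of $\Delta$ has finitely many components, and each corresponds to a height one prime of $R$. So there is $0\neq c\in R$ with $\operatorname{div}(\kappa^*c)\geq\Delta_{\cT}$. By Proposition \ref{even}, there is a $q^{-1}$-linear map $\psi:R\to R$ with $\psi(c)=1$. It extends to the function field and preserves every localization of $R$.

Let $\mathcal V\subset\cU$ be open and let $f\in\Gamma(\mathcal V,\cO(\Delta))$. Then $cf$ lies in the local ring of every prime divisor of $\cT|_{\mathcal V}$, and hence so does $\psi(cf)$. As $\cT$ is smooth over $K$, the function $\psi(cf)$ is regular on $\cT|_{\mathcal V}$. Its restriction to the zero section is an element of $\Gamma(\mathcal V,\cO)\otimes_kK$. Fix a $k$-linear retraction $K\to k$, and let $\varphi(f)\in\Gamma(\mathcal V,\cO)$ be the image of this element.

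The last two operations are $\cO_{\cU}$-linear, preserve $1$ and commute with restriction. So $\varphi$ has the required properties.
\end{proof}

We now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Add a point to $D$ if it is empty, and refine all flags to complete flags. This replaces $\cU$ by a fibration in flag varieties over it, so the equality $\pi_*\cO_{\cU}=\cO_M$ is preserved.

Suppose that $\deg L$ is odd, and choose $y\in D$. The flag at $y$ is equivalent to a self-dual periodic chain of lattices. The preimage of $F_n$ in $E$ is a member of this chain, and $\omega$ is nondegenerate on it with values in $L(-y)$. This Hecke modification identifies the stacks for $L$ and $L(-y)$. So we may assume that $\deg L$ is even. Twisting by a square root of $L^{-1}$, we may assume that $L=\cO_C$.

Let $\Delta_M$ be an effective divisor on $M$. Cover $M$ by finitely many affine open sets $M_i$, and choose $0\neq c_i\in\cO(M_i)$ with $\operatorname{div}(c_i)\geq\Delta_M|_{M_i}$. Let $\Delta$ be the sum of the closures in $\cU$ of the divisors of the $\pi^*c_i$. Then $\cO_M(\Delta_M)\subset\pi_*\cO_{\cU}(\Delta)$. Proposition \ref{stack} gives a $q^{-1}$-linear map
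\[
\cO_M(\Delta_M)\subset\pi_*\cO_{\cU}(\Delta)\xrightarrow{\ \varphi\ }\pi_*\cO_{\cU}=\cO_M
\]
which sends $1$ to $1$. This is a splitting of $\cO_M\to F^e_*\cO_M(\Delta_M)$, where $q=2^e$.
\end{proof}

\section{Appendix}

Here we prove the two facts about $z$ used in Section \ref{pf}.

\begin{lemma}\label{z}
There is a function $z\in k(C)$ of degree $2g+3+|D|$ with simple zeros and poles, vanishing on $D$, such that every zero of $dz$ has order exactly $2$. The set $\Sigma$ of zeros of $dz$ is disjoint from the zeros and poles of $z$, and $|\Sigma|=g-1+\deg z$.
\end{lemma}

\begin{proof}
Let $H$ be a line bundle of degree $2g+3+|D|$. Every effective divisor of degree at most $4$ imposes independent conditions on the sections of $H$ and of $H(-D)$. So a general $s_0\in H^0(H(-D))$, regarded as a section of $H$, has a reduced divisor containing $D$. A general $s_1\in H^0(H)$ has a reduced divisor disjoint from that of $s_0$.

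At a point where $s_0\neq0$, write $s_1/s_0=\sum a_iu^i$. Then $d(s_1/s_0)=(a_1+a_3u^2+\cdots)\,du$. The equations $a_1=a_3=0$ are two independent conditions on $s_1$, so for general $s_1$ they hold at no such point. The function $z=s_0/s_1$ therefore has the required properties. The count of $\Sigma$ follows from $\operatorname{div}(dz)=2\Sigma-2\Pi$, where $\Pi$ is the set of poles of $z$.
\end{proof}

\begin{lemma}\label{W}
Let $D'\subset D$, and let $N$ be a line bundle whose degree is large in terms of $g$ and $|D|$. Then $(\alpha,\beta)\mapsto\beta^2+z\alpha^2$ is a Frobenius-semilinear bijection
\[
H^0(N(-\Pi))\oplus H^0(N(-D'))\longrightarrow\{t\in H^0(N^2(-D'))\mid t^{(1)}=0\text{ at every }x\in\Sigma\}.
\]
Here $t^{(1)}$ is computed using the square of a local generator of $N$.
\end{lemma}

\begin{proof}
The section $t=\beta^2+z\alpha^2$ is regular and vanishes on $D'$. In the given trivialization $dt=\alpha^2dz$, which vanishes on $\Sigma$. The map is injective because $z$ is not a square. By Riemann--Roch and Lemma \ref{z}, both sides have dimension $2\deg N-|D'|-\deg z+2-2g$. As $k$ is perfect, the map is bijective.
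\end{proof}

\end{document}
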